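\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{example}[theorem]{Example}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\sa}{\mathcal{A}_{\mathrm{sa}}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\E}{\mathrm{E}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}

\title{The Possible Fluctuations of Random Matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
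We determine which higher order distributions are limits of random
matrices: the first order distribution must be approximable by
matrices, the covariance must be positive, and there is no further
restriction. If the expected traces are required to be correct up to
$o(1)$, then the relations satisfied by the limiting variables give
rise to obstructions. We show that these form a linear space, and we
compute it for variables without relations, for surface groups, and
for commuting variables.
\end{abstract}

\maketitle

\section{Introduction}

For many ensembles of random matrices the traces of polynomials have
Gaussian fluctuations of order one. The limiting covariance has been
found for one-matrix models by Johansson \cite{j}, for Gaussian,
Wishart and Haar unitary matrices in \cite{ms, mss}, for perturbative
multi-matrix models by Guionnet and Maurel-Segala \cite{gm}, and for
one-matrix models with multi-trace potentials by Borot, Guionnet, and
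Kozlowski \cite{bgk}; see Collins and Nagatsu \cite{cn} for recent
work on smooth statistics.

Mingo and Speicher \cite{ms} made the limiting covariance into an
abstract object, the second order distribution. Distributions of all
orders were introduced by Collins, Mingo, \'Sniady, and Speicher
\cite{cmss}, and the corrections in $1/N$ were incorporated by Borot,
Charbonnier, Garcia-Failde, Leid, and Shadrin \cite{bcgls}. The axioms
for these objects are algebraic, and one may ask which of them come
from random matrices. At first order this is the question behind the
embedding problem of Connes. At second order, Diaz and Mingo \cite{dm}
obtained analytic properties of the covariance under additional
hypotheses on the ensemble, but we know of no characterization. The
purpose of this paper is to give one, taking the first order
distribution as given.

Let $\cA$ be the unital $*$-algebra freely generated by
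$z_1,\dots,z_d$, where each $z_j$ is declared to be either
self-adjoint or unitary. Let $\sa$ be its self-adjoint part and let
$\cC$ be the linear span of $1$ and the commutators $ab-ba$. A
\textit{matrix point} of size $N$ is a unital $*$-homomorphism
$X:\cA\to M_N(\bC)$, written $p\mapsto p(X)$. We denote the trace by
$\Tr$, the normalized trace by $\tr$, and we put
$\|A\|_2=\Tr(A^*A)^{1/2}$. A linear functional on $\cA$ is
\textit{approximable} if it is a pointwise limit of functionals
$p\mapsto\tr p(X)$. An \textit{ensemble} is a sequence of random
matrix points, with non-random sizes tending to infinity, such that
all traces have moments of all orders. Conjugation by an independent
Haar unitary does not change the traces, so every ensemble below can
be made unitarily invariant.

Following \cite{cmss}, an ensemble has the \textit{limit distribution
of all orders} $(\phi_r)_{r\geq1}$ if
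\begin{equation}\label{all-orders}
N^{r-2}\,k_r(\Tr p_1(X),\dots,\Tr p_r(X))\longrightarrow
\phi_r(p_1,\dots,p_r)
\end{equation}
for all $r$ and all $p_1,\dots,p_r\in\cA$, where $k_r$ is the
classical cumulant. Call a multilinear form on $\cA$
\textit{admissible} if it is symmetric, is real on self-adjoint
arguments, and vanishes when one argument is in $\cC$. For $r\geq2$
the limit in (\ref{all-orders}) is clearly admissible. An admissible
bilinear form is \textit{positive} if $\phi_2(p,p)\geq0$ for all
$p\in\sa$.

\begin{theorem}\label{first}
Let $\phi_1$ be a linear functional on $\cA$ and let
$\phi_2,\phi_3,\dots$ be admissible. There is an ensemble with limit
distribution $(\phi_r)_{r\geq1}$ if and only if $\phi_1$ is
approximable and $\phi_2$ is positive. In this case the ensemble can
be chosen to have one member of each size.
\end{theorem}

For $r=1$, condition (\ref{all-orders}) permits an error $o(N)$ in
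the expected trace, which is much larger than the fluctuations. For
the Gaussian unitary ensemble and for Haar unitaries the error is
$o(1)$, so that the traces fluctuate about the values predicted by the
limit. With this requirement the answer is different. Given a linear
functional $\phi$ and a matrix point $X$ of size $N$, let
\[
\delta_X(p)=\Tr p(X)-N\phi(p).
\]

\begin{definition}
An ensemble has the \textit{centred limit} $(\phi,\phi_2)$ if
\[
\E\,\delta_X(p)\to0,\qquad
k_2(\delta_X(p),\delta_X(q))\to\phi_2(p,q)
\]
for all $p,q\in\cA$, and all cumulants of traces of order at least
three tend to $0$. We call $\phi$ \textit{sharply approximable} if
there are non-random matrix points $B_n$, with sizes tending to
infinity, such that $\delta_{B_n}\to0$ pointwise.
\end{definition}

To see what can go wrong, take one self-adjoint variable $x$ and let
$\phi(p)=(p(1)+p(-1))/2$. Then $\delta_X((x^2-1)^2)$ is non-negative
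and converges to a centred Gaussian variable, so it converges to $0$.
This forces $\Tr(3X-X^3)$ to be close to an integer. A Gaussian
variable with integer values is constant, so this trace cannot
fluctuate either. We shall see in Example \ref{symmetry} that
$\phi_2(p,p)$ can be any positive semi-definite quadratic form in
$p'(1)$ and $p'(-1)$, and nothing else.

In several variables the place of $p'$ is taken by the cyclic
derivatives (see Voiculescu \cite{v3}). On a monomial $w$ they are
\begin{align*}
D_jw&=\sum_{w=az_jb}ba&&\text{if $z_j$ is self-adjoint},\\
D_jw&=i\sum_{w=az_jb}baz_j-i\sum_{w=az_j^*b}z_j^*ba
&&\text{if $z_j$ is unitary}.
\end{align*}
They vanish on $\cC$ and satisfy $D_j(p^*)=(D_jp)^*$. An approximable
$\phi$ is positive and tracial, so by the Cauchy--Schwarz inequality
\[
\cI=\{q\in\cA\mid\phi(q^*q)=0\}
\]
is a two-sided $*$-ideal on which $\phi$ vanishes. It is the ideal of
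relations of the limiting variables. Let $\cI^2$ be the span of the
products of two elements of $\cI$, and put
\[
\cJ=\cI^2+\cC,\qquad
\cZ=\{p\in\cA\mid D_jp\in\cI\text{ for all }j\}.
\]
Since $D_j(qq')$ is a sum of terms having $q$ or $q'$ as a factor, we
have $\cJ\subset\cZ$.

\begin{definition}\label{obstruction}
Let $\phi$ be sharply approximable. An \textit{almost representation}
is a sequence $(Y_n)$ of matrix points, of arbitrary sizes, with
$\|q(Y_n)\|_2\to0$ for all $q\in\cI$ (cf.\ \cite{dglt}). Let $\Lambda$
be the set of functionals $\lambda$ on $\cZ$ for which there are
almost representations $(Y_n)$ and $(Y'_n)$, with $Y_n$ and $Y_n'$ of
equal size, such that
\[
\delta_{Y_n}(p)\to\lambda(p)\quad\text{and}\quad
\delta_{Y'_n}(p)\to0\qquad(p\in\cZ).
\]
Let $V=\{\lambda\mid\bR\lambda\subset\Lambda\}$. The
\textit{obstruction space} of $\phi$ is
\[
\cO=\{p\in\cZ\mid\lambda(p)=0\text{ for all }\lambda\in V\}.
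\]
\end{definition}

The almost representations here are not random and need not converge
to $\phi$. The space $\cO$ depends only on $\cI$ and on the
restriction of $\phi$ to $\cZ$.

\begin{theorem}\label{main}
Let $\phi_2$ be an admissible bilinear form. Then $(\phi,\phi_2)$ is
the centred limit of an ensemble if and only if
\begin{enumerate}
\item $\phi$ is sharply approximable;
\item $\phi_2$ is positive; and
\item $\phi_2(a,p)=0$ for all $a\in\cA$ and $p\in\cO$.
\end{enumerate}
We always have $\cJ\subset\cO\subset\cZ$.

Suppose moreover that $\phi_2(a,p)=0$ for all $a\in\cA$ and $p\in\cZ$,
that $\delta_{B_n}\to0$ with sizes tending to infinity, and that the
operator norms $\|z_j(B_n)\|$ are bounded. Then the ensemble $(X_n)$
can be chosen with the same sizes as $(B_n)$ and with
$\|z_j(X_n)-z_j(B_n)\|\to0$ uniformly over all outcomes.
\end{theorem}

Section 2 contains the lemmas which allow us to prescribe finitely
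many traces and finitely many cumulants, and the two theorems are
proved in section 3. In sections 4, 5, and 6 we compute $\cO$ for
three families of examples; each of the two inclusions in Theorem
\ref{main} turns out to be strict in one of them. Section 7 contains
some concluding remarks.

\section{preliminaries on traces and cumulants}

Since $\cA$ has countable dimension, pointwise convergence of linear
functionals is metrizable and diagonal sequences can be extracted. We
shall use this repeatedly. Note also that
$\delta_{X\oplus Y}=\delta_X+\delta_Y$.

\begin{lemma}\label{convex}
The approximable functionals form a closed convex set, which contains
$p\mapsto\E\tr p(X)$ for every random matrix point $X$ with integrable
traces. If $\phi$ is approximable then there are matrix points $B_N$
of each size $N$ with $\tr p(B_N)\to\phi(p)$ for all $p$.
\end{lemma}

\begin{proof}
A convex combination of normalized traces with rational weights is the
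normalized trace of a direct sum. So the closure of the set of
normalized traces is convex. On each finite dimensional subspace of
$\cA$ an expectation lies in the closed convex hull of the values,
which gives the second claim. Finally, if $X$ has size $n$, take
$\lfloor N/n\rfloor$ copies of $X$ and fewer than $n$ copies of a
fixed matrix point of size one. This gives matrix points of each size
$N$ whose normalized traces tend to that of $X$, and we take a
diagonal sequence.
\end{proof}

\begin{notation}\label{psi}
Let $\psi$ be the distribution in which the $z_j$ are free, the
self-adjoint ones being semi-circular and the others Haar unitaries.
It is approximable, because independent Gaussian and Haar unitary
matrices are asymptotically free \cite{v2}. Together with $1$, the
alternating products of non-constant orthonormal polynomials in the
self-adjoint variables and non-zero powers of the unitary variables
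form an orthonormal basis of $\cA$. Thus $\psi(q^*q)>0$ for all
$q\neq0$.
\end{notation}

The next lemma is standard; for self-adjoint variables see \cite{v3}.

\begin{lemma}\label{kernel}
If $D_jp=0$ for all $j$ then $p\in\cC$.
\end{lemma}

\begin{proof}
Modulo $\cC$ we can write $p=\sum c_ww$, where the $w$ are non-empty
cyclically reduced words, no two of which are rotations of each other.
Put $T_jw=z_jD_jw$ if $z_j$ is self-adjoint and $T_jw=D_jw$ otherwise.
Then $T_jw$ is a combination of rotations of $w$. It is non-zero if
$z_j$ or $z_j^*$ occurs in $w$. Indeed in the first case all
coefficients are non-negative, and in the second no cyclically reduced
word both begins with $z_j^*$ and ends with $z_j$. Hence $T_jp=0$ for
all $j$ implies that all $c_w$ vanish.
\end{proof}

\begin{notation}
For a matrix point $B$ and $q\in\sa$ let $B^q$ be the matrix point
given by
\[
z_j(B^q)=\begin{cases}
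z_j(B)+(D_jq)(B)&\text{if $z_j$ is self-adjoint},\\
z_j(B)\exp\big(i\,(D_jq)(B)\big)&\text{if $z_j$ is unitary}.
\end{cases}
\]
Given an approximable $\phi$, put
\[
\langle p,q\rangle=\sum_j\phi(D_jp\;D_jq)\qquad(p,q\in\sa).
\]
This is a real positive semi-definite form, and its null space is
$\cZ\cap\sa$. If $E\subset\sa$ is a finite dimensional real subspace
then $E^*$ is its real dual, and $|\cdot|$ denotes a fixed norm on
either space.
\end{notation}

\begin{lemma}\label{taylor}
Suppose that $\tr p(B_n)\to\phi(p)$ for all $p$. Let $E\subset\sa$ be
finite dimensional and define $F_n:E\to E^*$ by
$F_n(q)(p)=\tr p(B_n^q)$.
\begin{enumerate}
\item The second derivatives of $F_n$ are bounded on the unit ball of
$E$, uniformly in $n$, and $F_n'(0)$ converges to the map
$G:q\mapsto\langle\,\cdot\,,q\rangle$.
\item If $E\cap\cZ=0$ then there are $\epsilon,C>0$ such that, for all
large $n$, every $\ell\in E^*$ with $|\ell-F_n(0)|\leq\epsilon$ equals
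$F_n(q)$ for some $q$ with $|q|\leq C|\ell-F_n(0)|$.
\end{enumerate}
\end{lemma}

\begin{proof}
By the product rule and the cyclic invariance of the trace,
\[
\frac{d}{dt}\Big|_{t=0}\tr p(B_n^{tq})
=\sum_j\tr\,(D_jp\;D_jq)(B_n),
\]
which tends to $\langle p,q\rangle$. For the second derivatives we use
the product rule and the formula
\[
\frac{d}{dt}e^{i(H+tK)}
=i\int_0^1e^{is(H+tK)}Ke^{i(1-s)(H+tK)}\,ds.
\]
They express a second derivative as a sum of a bounded number of
integrals, of bounded mass, of normalized traces of products of
bounded length. Each factor is either unitary or of the form $b(B_n)$,
with $b$ in a bounded subset of a fixed finite dimensional subspace of
$\cA$. For every $b$ and $m$ the sequence $\tr\,(b^*b)^m(B_n)$
converges. So for each finite exponent the normalized Schatten norms
of the factors are bounded, and H\"older's inequality proves (1).

If $E\cap\cZ=0$ then $G$ is invertible. By (1) there is $\rho>0$ such
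that, for large $n$, the map $q\mapsto q+G^{-1}(\ell-F_n(q))$ has
Lipschitz constant at most $1/2$ on the ball of radius $\rho$. When
$2|G^{-1}(\ell-F_n(0))|\leq\rho$ it maps the ball of radius
$2|G^{-1}(\ell-F_n(0))|$ to itself. Its fixed point is the required
$q$.
\end{proof}

Our last lemma is the usual convexity argument from the truncated
moment problem.

\begin{lemma}\label{cumulants}
Let $\gamma$ be a non-degenerate Gaussian measure on $\bR^l$ and let
$m\geq1$. There are a finite set $S\subset\bR^l$ and $\epsilon>0$ such
that any real symmetric tensors of orders $1,\dots,m$ within
$\epsilon$ of the first $m$ cumulants of $\gamma$ are the first $m$
cumulants of a probability measure on $S$.
\end{lemma}

\begin{proof}
Let $v(y)$ be the vector of all monomials in $y\in\bR^l$ of degrees
$1,\dots,m$. The point $\int v\,d\gamma$ is in the interior of the
convex hull of $v(\bR^l)$. Otherwise a separating hyperplane would
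give a non-zero, non-negative polynomial with integral $0$. This point
is therefore interior to a simplex contained in the convex hull, and
hence to the convex hull of $v(S)$ for some finite $S$. Since moments
are polynomials in the cumulants, the lemma follows.
\end{proof}

\section{proof of the main theorems}

We begin with the case $\cI=0$, in which the whole expansion in $1/N$
can be prescribed. The last step of the proof is the truncation
familiar from Borel's lemma on asymptotic series. We fix
$p_1,p_2,\dots\in\sa$ whose classes form a basis of $\cA/\cC$, and let
$E_m$ be the real span of $p_1,\dots,p_m$. The trace of an element of
$\cC$ depends only on the size, so it is enough to control the traces
of the $p_i$.

\begin{proposition}\label{expansion}
Let $B_N$ be matrix points of size $N$ with $\tr p(B_N)\to\phi(p)$,
and suppose that $\cI=0$. Put $\phi_{1,0}=\phi$, and for all other
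$r\geq1$ and $g\geq0$ let $\phi_{r,g}$ be an admissible $r$-linear
form. Assume that $\phi_{2,0}(p,p)>0$ for $p\in\sa\setminus\cC$. Then
there is an ensemble $(X_N)$ such that for all $r\geq1$, $h\geq0$, and
$a_1,\dots,a_r\in\cA$,
\begin{multline}\label{expansion-eq}
k_r(\Tr a_1(X_N),\dots,\Tr a_r(X_N))\\
=\sum_{g=0}^hN^{2-r-g}\phi_{r,g}(a_1,\dots,a_r)+o(N^{2-r-h}).
\end{multline}
If the norms $\|z_j(B_N)\|$ are bounded, then we can arrange that
$\|z_j(X_N)-z_j(B_N)\|\to0$ uniformly over all outcomes.
\end{proposition}

\begin{proof}
Fix $m\geq2$. Apply Lemma \ref{cumulants} to the centred Gaussian
measure on $E_m^*$ with covariance $\phi_{2,0}$, and let $S$ be the
resulting finite set. For $2\leq r\leq m$ the restriction to $E_m$ of
\begin{equation}\label{truncated}
\sum_{g=0}^mN^{2-r-g}\phi_{r,g}
\end{equation}
converges to the $r^{th}$ cumulant of this measure. So for large $N$
there is a random element $\xi$ of $S$ with mean $0$ and with the
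cumulants (\ref{truncated}) for $2\leq r\leq m$.

By Lemma \ref{kernel} we have $\cZ=\cC$, and thus $E_m\cap\cZ=0$. For
each $s\in S$ the functional
\[
\ell_s=\sum_{g=0}^mN^{-g}\phi_{1,g}+N^{-1}s
\]
on $E_m$ converges to $\phi$. By Lemma \ref{taylor}(2), for large $N$
there is $q_s\in E_m$ with $\tr p(B_N^{q_s})=\ell_s(p)$ for
$p\in E_m$, and $q_s\to0$. Let $X_N^{(m)}=B_N^{q_\xi}$. For
$1\leq r\leq m$, the $r^{th}$ cumulant of its traces is given on $E_m$
exactly by (\ref{truncated}).

Choose an increasing sequence $(N_m)$ so that for $N\geq N_m$ this
construction is possible and
\[
\sum_{g=0}^m|\phi_{r,g}(p_{i_1},\dots,p_{i_r})|\leq\sqrt N
\qquad(r,i_1,\dots,i_r\leq m).
\]
In the bounded case we also require that
$\|z_j(B_N^{q_s})-z_j(B_N)\|\leq1/m$ for all $j$ and $s$. Put
$X_N=X_N^{(m)}$ for $N_m\leq N<N_{m+1}$. For fixed $r$, $h$, and
arguments among the $p_i$, the error in (\ref{expansion-eq}) is
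eventually at most $N^{2-r-h-1}\sqrt N$. The general case follows by
multilinearity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{first}]
The conditions are necessary by Lemma \ref{convex} and because
variances are non-negative. Conversely, let $\sigma$ be the admissible
bilinear form for which the $p_i$ are orthonormal, and consider
\[
\Big(1-\frac1m\Big)\phi_1+\frac1m\psi,\quad
\phi_2+\frac1m\sigma,\quad\phi_3,\quad\phi_4,\ \dots
\]
The first functional is approximable by Lemma \ref{convex}, and its
ideal of relations is zero by Notation \ref{psi}. So Proposition
\ref{expansion} gives an ensemble, with one member of each size, which
has this limit distribution. Choose an increasing sequence $(N_m)$
such that, for $N\geq N_m$, the left hand sides of (\ref{all-orders})
for this ensemble are within $1/m$ of their limits whenever $r\leq m$
and the arguments are among $p_1,\dots,p_m$. Using the $m^{th}$
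ensemble for $N_m\leq N<N_{m+1}$ gives the limit $(\phi_r)_r$.
\end{proof}

We turn to centred limits. In the next two statements $\phi$ is
sharply approximable, and $B_n$ are matrix points of sizes
$N_n\to\infty$ with $\delta_{B_n}\to0$. Observe that
\begin{equation}\label{norm}
\delta_X(q^*q)=\|q(X)\|_2^2\qquad(q\in\cI).
\end{equation}
In particular $(B_n)$ is an almost representation and $0\in\Lambda$.

\begin{lemma}\label{semigroup}
The set $\Lambda$ is closed under sums and pointwise limits, $V$ is a
real vector space, and $\cJ\subset\cO$. If $p\in\cZ$ and the set
$\{\lambda(p)\mid\lambda\in\Lambda\}$ is countable, then $p\in\cO$.
\end{lemma}

\begin{proof}
Direct sums and diagonal sequences give the first two claims, and
closure under sums shows that $V$ is a vector space. Every $\delta_X$
vanishes on $\cC$, and for $q,q'\in\cI$ we have
$|\delta_X(qq')|\leq\|q(X)\|_2\|q'(X)\|_2$. So every element of
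$\Lambda$ vanishes on $\cJ$. Finally
$\{\lambda(p)\mid\lambda\in V\}$ is a real vector space, and so is
zero if it is countable.
\end{proof}

\begin{proposition}\label{finite}
Let $E\subset\sa$ be finite dimensional, let $\mu_1,\dots,\mu_s\in E^*$
vanish on $E\cap\cO$, and let $\epsilon>0$. There are matrix points
$X_1,\dots,X_s$, of a common size as large as we please, with
$|\delta_{X_i}-\mu_i|<\epsilon$ in $E^*$.

If the $\mu_i$ vanish on $E\cap\cZ$, then there are $q_i\in E$ such
that $X_i=B_n^{q_i/N_n}$ have this property for all large $n$.
\end{proposition}

\begin{proof}
Write $E=E'\oplus E''$ with $E'=E\cap\cZ$. We may take as norm on
$E^*$ the maximum of the absolute values on a basis adapted to this
decomposition. By Lemma \ref{taylor}(1) and Taylor's formula, for
fixed $p,q\in E$,
\begin{equation}\label{shift}
\delta_{B_n^{q/N_n}}(p)=\delta_{B_n}(p)+\langle p,q\rangle+o(1)
\longrightarrow\langle p,q\rangle.
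\end{equation}
The form $\langle\,\cdot\,,\cdot\,\rangle$ has null space $E'$ in $E$.
So every element of $E^*$ which vanishes on $E'$ is of the form
$\langle\,\cdot\,,q\rangle$. This proves the second statement.

For the first, the restrictions to $E'$ of the elements of $V$ form a
subspace of $(E')^*$ with common kernel $E\cap\cO$. As $E'$ is finite
dimensional, this subspace contains every functional which vanishes on
$E\cap\cO$. Thus each $\mu_i$ agrees on $E'$ with an element of
$\Lambda$. Choose matrix points $Y_i$ and $Y_i'$ of equal size such
that, on $E'$, both $|\delta_{Y_i}-\mu_i|$ and $|\delta_{Y'_i}|$ are
less than $\epsilon/(2s)$. The points
\[
W_i=Y_i\oplus\bigoplus_{j\neq i}Y'_j
\]
have a common size, and $|\delta_{W_i}-\mu_i|<\epsilon/2$ on $E'$. Now
choose $q_i\in E''$ with
$\langle p,q_i\rangle=\mu_i(p)-\delta_{W_i}(p)$ for $p\in E''$, and
put $X_i=W_i\oplus B_n^{q_i/N_n}$. By (\ref{shift}), as $n\to\infty$
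the functional $\delta_{X_i}$ tends to $\mu_i$ on $E''$ and to
$\delta_{W_i}$ on $E'$. So any large $n$ will do.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The inclusion $\cJ\subset\cO$ is in Lemma \ref{semigroup}, and
$\cO\subset\cZ$ holds by definition. For positive $\phi_2$ let
$\gamma_m$ be the centred Gaussian measure on $E_m^*$ with covariance
$\phi_2$. Its support is the subspace
$\{\phi_2(a,\cdot\,)\mid a\in E_m\}$.

Suppose first that an ensemble has the centred limit $(\phi,\phi_2)$.
Then $\phi$ is approximable by Lemma \ref{convex}, and $\phi_2$ is
positive. By the method of moments, the restriction of $\delta_X$ to
$E_m$ converges in distribution to $\gamma_m$. For $q\in\cI$ the
variable $\delta_X(q^*q)$ is non-negative by (\ref{norm}), so its
centred Gaussian limit is $0$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{null}
\phi_2(a,q^*q)=0\qquad(a\in\sa,\ q\in\cI).
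\end{equation}

Fix $a\in\sa$ and $t\in\bR$, and put $\lambda=t\,\phi_2(a,\cdot\,)$.
For large $m$, both $0$ and the restriction of $\lambda$ to $E_m$ are
in the support of $\gamma_m$. Hence every sufficiently late member of
the ensemble has two outcomes $Y_m$ and $Y_m'$ with
\[
|\delta_{Y_m}(p_i)-\lambda(p_i)|<1/m,\qquad
|\delta_{Y'_m}(p_i)|<1/m\qquad(i\leq m).
\]
They have equal size, which we take to be at least $m$. Then
$\delta_{Y_m}\to\lambda$ and $\delta_{Y'_m}\to0$ on $\cA$. The second
limit proves (1). By (\ref{norm}) and (\ref{null}) both sequences are
almost representations, so the restriction of $\lambda$ to $\cZ$ is in
$\Lambda$. As $t$ is arbitrary, the restriction of
$\phi_2(a,\cdot\,)$ is in $V$ and therefore vanishes on $\cO$. This
proves (3).

Conversely assume (1), (2), and (3). Each point of the support of
$\gamma_m$ vanishes on $E_m\cap\cO$. Choose finitely many such points
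$\mu_1,\dots,\mu_s$, and probabilities for them, so that the joint
moments of order at most $m$ of the values at $p_1,\dots,p_m$ are
within $1/m$ of those for $\gamma_m$. Replace each $\mu_i$ by the
matrix point $X_i$ of Proposition \ref{finite}, of size at least $m$,
with $\epsilon$ so small that these moments change by less than $1/m$.
This defines the $m^{th}$ member of an ensemble. All joint moments of
the $\delta_X(p_i)$ converge to the Gaussian ones, so the ensemble has
the centred limit $(\phi,\phi_2)$.

Under the additional hypotheses we use the second part of Proposition
\ref{finite}. There is then an increasing sequence $(n_m)$ such that
the $m^{th}$ step can be carried out with the points $B_n^{q_i/N_n}$
for every $n\geq n_m$, and moves each $z_j(B_n)$ by at most $1/m$ in
norm. We use the $m^{th}$ step for $n_m\leq n<n_{m+1}$.
\end{proof}

\begin{example}\label{symmetry}
Let $e\in\sa$ with $e^2-e\in\cI$, and let $f(t)=3t^2-2t^3$. We claim
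that $f(e)\in\cO$. Since $f'(t)=6(t-t^2)$, the chain rule shows that
$f(e)\in\cZ$. For $t\leq1/2$ we have $|f(t)|\leq8(t^2-t)^2$, and
$f(1-t)=1-f(t)$. Summing over the eigenvalues, $\Tr f(e)(Y)$ is within
$8\|(e^2-e)(Y)\|_2^2$ of an integer. As $Y_n$ and $Y_n'$ in Definition
\ref{obstruction} have equal size, $\lambda(f(e))\in\bZ$ for every
$\lambda\in\Lambda$. Lemma \ref{semigroup} proves the claim.

In the example of the introduction $\cI$ is generated by $x^2-1$ and
$\cZ=\{p\mid p'(1)=p'(-1)=0\}$. This space is spanned by $\cJ$ and
$f((1+x)/2)$, so $\cO=\cZ$. Direct sums of copies of
$\mathrm{diag}(1,-1)$ show that $\phi$ is sharply approximable, and we
obtain the description given there.
\end{example}

\section{First example -- variables without relations}

The case $\cI=0$ includes free semi-circular variables and free Haar
unitaries. It is the only case in which there is no obstruction.

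\begin{corollary}
Let $\phi$ be approximable. Then $(\phi,\phi_2)$ is a centred limit
for every positive $\phi_2$ if and only if $\cI=0$.
\end{corollary}

\begin{proof}
Suppose that $\cI=0$. Proposition \ref{expansion}, with
$\phi_{1,1}=0$, gives an ensemble with a centred limit. So $\phi$ is
sharply approximable by Theorem \ref{main}. By Lemma \ref{kernel},
$\cO=\cC$, and condition (3) holds for every admissible form.

Now let $0\neq q\in\cI$. The functionals $\phi$ and $\psi$ agree on
$\cC$, whereas $\phi(q^*q)=0<\psi(q^*q)$. Hence $q^*q$ is in
$\cO\setminus\cC$, and a form which is positive definite modulo $\cC$
violates (3).
\end{proof}

When $\cI=0$, Proposition \ref{expansion} shows that even convergence
of operator norms does not restrict the growth of the fluctuations.
For instance, let $x$ be one semi-circular variable, let $B_N$ be the
diagonal matrix of its quantiles, and put
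\[
\phi_2(x^m,x^n)=\begin{cases}n!&m=n,\\0&m\neq n,\end{cases}
\qquad(m,n\geq1).
\]
We obtain a unitarily invariant ensemble with the centred limit
$(\phi,\phi_2)$, all of whose eigenvalues are within $o(1)$ of the
corresponding quantiles. Its second order Cauchy transform
$\sum\phi_2(x^m,x^n)z^{-m-1}w^{-n-1}$ converges nowhere. So the
analyticity obtained in \cite{dm} does require some hypothesis beyond
a bound on the norm.

\section{Second example -- surface groups}

Let all the generators be unitary, so that $\cA=\bC F$ is the group
algebra of a free group. Let $\pi:F\to\Gamma$ be a surjection with
kernel $R$. For $w\in F$ put $\phi(w)=1$ if $w\in R$ and $\phi(w)=0$
otherwise. Then $\cI$ is the kernel of $\bC F\to\bC\Gamma$.

We assume that $\Gamma$ is non-trivial and residually finite, and that
the centralizer of each non-trivial element is infinite cyclic. This
holds for the fundamental group of any closed hyperbolic manifold. The
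regular representations of a suitable sequence of finite quotients
show that $\phi$ is sharply approximable. The integer which appears in
the next proof is the winding number of Kazhdan \cite{k} and of Exel
and Loring \cite{el}.

\begin{theorem}\label{groups}
We have
\[
\cO=\cZ=\cJ+\operatorname{span}\{r-1\mid r\in R\cap[F,F]\}.
\]
Thus $(\phi,\phi_2)$ is a centred limit if and only if $\phi_2$ is
positive and its null space contains this space.
\end{theorem}

\begin{proof}
Each $D_jw$ is a combination of conjugates of $w$. So $\cZ$ is the
direct sum of its parts lying over the conjugacy classes of $\Gamma$.
Modulo $\cC$, we need therefore only consider $p=\sum c_ww$ in which
all $w$ have the same image $g\in\Gamma$. Let $H\subset F$ be the
preimage of the centralizer of $g$. We first show that
\begin{equation}\label{homology}
p\in\cZ\quad\Longleftrightarrow\quad
\sum c_w[w]=0\ \text{ in }\ H/[H,H]\otimes\bC.
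\end{equation}
Follow the path of $w$ from $1$ in the Cayley graph of $F$. If it
crosses the edges $(v,vz_j)$ with signs $\epsilon_v$, then
\[
D_jw=i\,z_j^{-1}\Big(\sum_v\epsilon_v\,v^{-1}wv\Big)z_j.
\]
The element $\pi(v)^{-1}g\,\pi(v)$ and the coset $Hv$ determine each
other. So $p\in\cZ$ if and only if the sum of the loops $w$, with
coefficients $c_w$, is zero as a chain in the quotient of the Cayley
graph by $H$. This graph has fundamental group $H$, which proves
(\ref{homology}).

Suppose that $g\neq1$. Choose $s\in H$ whose image generates the
centralizer, say $g=\pi(s)^n$ with $n\neq0$, and write $w=r_ws^n$ with
$r_w\in R$. Since $H=R\rtimes\langle s\rangle$, we have
$H/[H,H]=R/[R,H]\times\bZ$. So $p\in\cZ$ means that $\sum c_w=0$ and
that $\sum c_w[r_w]=0$ in $R/[R,H]\otimes\bC$. The identity
\[
rr'-1=(r-1)+(r'-1)+(r-1)(r'-1)
\]
shows that $r\mapsto(r-1)s^n$ is a homomorphism from $R$ to the
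additive group $\cA/\cJ$. It is invariant under conjugation by $R$ and
by $s$, so it factors through $R/[R,H]$. Therefore
$p=\sum c_w(r_w-1)s^n$ lies in $\cJ$.

Suppose that $g=1$, so that $H=F$. The kernel of the map
$R/[R,R]\otimes\bC\to F/[F,F]\otimes\bC$ is spanned by the classes of
the elements of $R\cap[F,F]$. Applying the homomorphism $r\mapsto r-1$
from $R$ to $\cA/\cJ$ and using (\ref{homology}), we obtain the stated
formula for $\cZ$.

It remains to show that $r-1\in\cO$ for $r\in R\cap[F,F]$. For any
matrix point $Y$ the unitary $r(Y)$ has determinant one. Write its
eigenvalues as $e^{i\theta_l}$ with $|\theta_l|\leq\pi$. Then
$\sum\theta_l\in2\pi\bZ$ and
\[
\Big|\Tr(r(Y)-1)-i\sum_l\theta_l\Big|
\leq\frac12\sum_l\theta_l^2
\leq\frac{\pi^2}{8}\|r(Y)-1\|_2^2.
\]
Since $r-1\in\cI$, it follows that $\lambda(r-1)\in2\pi i\bZ$ for all
$\lambda\in\Lambda$. Now apply Lemma \ref{semigroup}.
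\end{proof}

For a closed orientable surface of genus at least two, $R$ is the
normal closure of $r=[z_1,z_2]\cdots[z_{d-1},z_d]$, a product of group
commutators. The theorem gives $\cO=\cJ+\bC(r-1)$. The last summand is
needed. To see this we use the matrices of Voiculescu \cite{v1}: the
$n\times n$ clock and shift matrices $U_n$ and $V_n$, which satisfy
$U_nV_n=e^{2\pi i/n}V_nU_n$. Send $z_1$ and $z_2$ to these matrices
and the other generators to $1$. This is an almost representation on
which $\delta(r-1)=n(e^{2\pi i/n}-1)\to2\pi i$. Along any almost
representation $\delta$ tends to zero on $\cJ$, so $r-1\notin\cJ$.

\section{Third example -- commuting variables}

Let all the generators be self-adjoint, and let
$\phi(p)=\int p\,d\mu$, where $\mu$ is a compactly supported
probability measure on $\bR^d$ whose support is not contained in the
zero set of a non-zero polynomial. Then $\cI$ is the ideal generated
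by the commutators $[z_j,z_k]=z_jz_k-z_kz_j$. Modulo $\cI$ the $D_j$
are the partial derivatives, and hence $\cZ=\cI+\bC1$.

This $\phi$ is sharply approximable. Indeed, take diagonal matrix
points $B_N$ whose normalized traces converge to $\phi$. Each $B_N^q$
is again diagonal, so $\delta_{B_N^q}$ vanishes on $\cZ$. By Lemma
\ref{taylor}(2), for large $N$ we can make it vanish on any given
finite dimensional $E\subset\sa$ with $E\cap\cZ=0$.

\begin{theorem}\label{commuting}
We have $\cO=\cJ$. Thus $(\phi,\phi_2)$ is a centred limit if and only
if $\phi_2$ is positive and its null space contains $\cI^2$. For
$d\geq3$ we have $\cO\neq\cZ$.
\end{theorem}

\begin{proof}
We shall use the usual quantization of the torus; the limit
(\ref{flux}) below is a matrix analogue of the trace formula of Helton
and Howe \cite{hh}. With $U_n$ and $V_n$ as above, let
$W_{a,b}=e^{-\pi iab/n}U_n^aV_n^b$. Then $W_{a,b}^*=W_{-a,-b}$ and
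\[
W_{a,b}W_{a',b'}=e^{\pi i(ab'-ba')/n}\,W_{a+a',b+b'}.
\]
Let $Q_n$ be the linear map on trigonometric polynomials which sends
$e^{i(a\theta+b\eta)}$ to $W_{a,b}$. It takes real functions to
self-adjoint matrices. For fixed $f$ and $g$ we have, in operator
norm,
\begin{align*}
Q_n(f)Q_n(g)&=Q_n(fg)+O(1/n),\\
n\,[Q_n(f),Q_n(g)]&=-2\pi i\,Q_n(f_\theta g_\eta-f_\eta g_\theta)
+O(1/n).
\end{align*}
Moreover $\|Q_n(f)\|$ is bounded, and $\tr Q_n(f)$ is the mean of $f$
for large $n$.

Let $f=(f_1,\dots,f_d)$ be a map from the torus to $\bR^d$ given by
trigonometric polynomials, and put $z_j(Y_n)=Q_n(f_j)$. For $q\in\cI$
we have $\|q(Y_n)\|=O(1/n)$, and so $\|q(Y_n)\|_2\to0$. Also, for
$a,b\in\cA$,
\begin{equation}\label{flux}
\Tr\,(a[z_j,z_k]b)(Y_n)\longrightarrow
\frac1{2\pi i}\int f^*(ab\;dz_j\wedge dz_k),
\end{equation}
where on the right $a$ and $b$ are read as commutative polynomials.
Thus $\delta_{Y_n}$ converges on $\cZ$ to a functional $\lambda_f$.
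Taking for $Y_n'$ the zero matrices shows that $\lambda_f\in\Lambda$.

Reversing the orientation of the torus changes the sign of
$\lambda_f$. So $\Lambda$ contains the group generated by all the
$\lambda_f$. The restriction of this group to a finite dimensional
subspace of $\cZ$ is path connected, because $t\mapsto\lambda_{tf}$
joins $0$ to $\lambda_f$. Its closure is then a closed connected
subgroup of a finite dimensional real vector space, that is, a
subspace. Since $\Lambda$ is closed under pointwise limits, it
contains $\bR\lambda_f$. Hence $\lambda_f\in V$.

Now let $p\in\cO$. Modulo $\cC$ we can write
$p=\sum_{j<k}g_{jk}[z_j,z_k]$. Let
$\omega=\sum_{j<k}g_{jk}\,dz_j\wedge dz_k$. By (\ref{flux}),
$\int f^*\omega=0$ for all $f$. It follows that $d\omega=0$. For if
some coefficient of $d\omega$ were non-zero at a point, we could take
for $f$ a small torus of revolution about this point, in the
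corresponding three coordinates, and contradict Stokes' theorem. By
the Poincar\'e lemma for polynomial forms,
$\omega=\sum_kda_k\wedge dz_k$ for some $a_k\in\cA$. The Leibniz rule
gives
\[
[a_k,z_k]\equiv\sum_j(D_ja_k)[z_j,z_k]\pmod{\cC},
\]
and the class of $g[z_j,z_k]$ modulo $\cI^2$ depends only on the class
of $g$ modulo $\cI$. Therefore $p\equiv\sum_k[a_k,z_k]\equiv0$ modulo
$\cJ$.

Finally, for $d\geq3$ the element $z_1[z_2,z_3]$ of $\cZ$ gives a form
$\omega$ which is not closed, so it is not in $\cO$.
\end{proof}

In particular, for three asymptotically commuting matrices the trace
of $i(z_1z_2z_3-z_3z_2z_1)$ can have any prescribed limiting variance,
although this polynomial and all of its cyclic derivatives vanish on
the limiting variables.

\section{concluding remarks -- cyclic homology}

Theorem \ref{main} leaves only the subspace $\cO/\cJ$ of $\cZ/\cJ$ to
be computed in any given case. This quotient is a known object. When
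the generators are self-adjoint, Quillen's description of cyclic
homology by means of a free presentation \cite{q} identifies the
kernel of the cyclic gradient on $\cA/(\cI^2+[\cA,\cA])$ with
$HC_2(\cA/\cI)$. So $\cZ/\cJ$ is the second cyclic homology of the
limiting algebra, modulo the class of the unit. We have not used this
identification.

In Example \ref{symmetry} and Theorem \ref{groups} the quotient is
spanned by classes which take integer values on almost
representations, and none of them can fluctuate. In Theorem
\ref{commuting} the classes vary continuously, and all of them can. We
do not have a purely algebraic description of $\cO$ which covers every
ideal of relations; in general it has to be found from Definition
\ref{obstruction}.

\end{document}
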